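\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Neutrino spin oscillations around black holes: enhancement by conformal couplings, and exact results for rotation and quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the helicity transitions of massive neutrinos conformally coupled to a scalar field. Previous analyses found that screening fields either suppress these transitions or leave them unchanged. We prove that they enhance them. Around a Schwarzschild source, any spherical conformal factor that does not exceed its asymptotic value, as for chameleons and symmetrons, increases the spin-flip cross section with respect to General Relativity. This holds at every energy, for the orbits on which the helicity axis turns by at most a right angle. For an isotropic flux of ultrarelativistic neutrinos it holds for all scattered orbits and for profiles with no spatial symmetry. We also give the exact spin-flip probability on generic Kerr orbits, and its leading ultrarelativistic term for any stationary conformal factor. Finally, we show that quintessence surrounding a black hole enhances the helicity rotation inside a radius fixed by the mass and the equation of state alone.
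\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{Riess} has motivated many extensions of General Relativity (GR) in which a light scalar field couples to matter through a conformal factor $A(\phi)$. Such a field can evade local tests if it is screened in dense environments, as in the chameleon \cite{Khoury} and symmetron \cite{Hinterbichler} models. Dark energy may also surround a black hole (BH) and deform its geometry, as in Kiselev's solution \cite{Kiselev}.

Massive neutrinos probe these backgrounds through their helicity. Gravity turns spin and momentum at different rates, so a left-handed neutrino can become right-handed. In GR the local rate is known \cite{OST}, and has been applied to relic neutrinos \cite{Baym}. The polarization of fermions scattered by a Schwarzschild BH was computed in Ref.~\cite{Dolan}. Dvornikov studied neutrino scattering by static and rotating BHs \cite{Dv1}, and showed that gravity conserves the helicity in the limit of infinite Lorentz factor \cite{Dv2}. Parallel transport in the Kerr metric was solved by Marck \cite{Marck} and applied to gyroscopes in Refs.~\cite{Bini1,Bini2}.

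For conformal couplings the literature is in conflict. Mastrototaro and Lambiase \cite{ML} posed the problem and evaluated the transition probability numerically for constant values of $A$. They reported a suppression with respect to GR, and found the same for quintessence. Hammad, Fleury and Sadeghi \cite{HFS} allowed $A$ to vary, and concluded that it has no effect.

The aim of this paper is to settle the question, for whole classes of profiles and without a weak-field approximation. Our main results are the inequalities (\ref{main}) and (\ref{main2}), which show that screening \emph{increases} the number of flipped neutrinos. We also prove that no nonconstant spherical profile reproduces the GR probability, and we extend the calculation to rotating BHs. To our knowledge these inequalities, the Kerr probability (\ref{Kerr}) and the quintessence threshold (\ref{rstar}) are new.

In Section II we derive the helicity evolution in a stationary spacetime. Section III contains the proof of the enhancement. Sections IV and V deal with rotating BHs and quintessence, and Section VI with our conclusions. Two appendices supply the properties of the scalar profiles and an estimate used in the proof. We set $G$ and the speed of light to one, and use the signature $(-+++)$.

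\section{Helicity evolution in a generic stationary gravitational field}

Neutrinos couple to the metric
\begin{equation}
\tilde g_{\mu\nu}=A^2(\phi)\,g_{\mu\nu}\,,
\end{equation}
where $g_{\mu\nu}$ and $A>0$ are smooth and invariant under $\xi=\partial_t$. As in Refs.~\cite{ML,HFS}, we work at leading semiclassical order. The four-velocity $u$ and the unit spin vector $S$ of a mass eigenstate are then parallel transported by the connection $\tilde\nabla$ of $\tilde g$ \cite{Audretsch}.

A constant factor in the metric does not change its connection. At given asymptotic speed and given impact parameter in units of the BH mass, a constant $A$ therefore gives exactly the GR probability. The suppression reported in Ref.~\cite{ML} for $A=1.0005$ and $A=1.1$ cannot be a physical effect of the coupling. We use this freedom to set $A=1$ at infinity, and consider fields of finite range, for which $A-1=O(r^{-2})$ and $\partial A=O(r^{-3})$.

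Let $\gamma=-\tilde g(\xi,u)$ be the conserved energy per unit mass, and let $W^2=-\tilde g(\xi,\xi)$. The vector $\Pi=\gamma u-\xi$ satisfies
\begin{equation}\label{Pi}
\tilde g(\Pi,u)=0\,,\qquad \tilde g(\Pi,\Pi)=\gamma^2-W^2\,,\qquad \tilde\nabla_u\Pi=-\tilde\nabla_u\xi\,.
\end{equation}
In the neutrino rest frame a static observer moves along $-\Pi$. Hence $n=\Pi/|\Pi|$ is the helicity axis, and the helicity is $h=\tilde g(S,n)$. A left-handed neutrino starts with $S=-n_{\rm in}$, so that
\begin{equation}\label{PLR}
P_{LR}=\frac{1+h_{\rm out}}{2}=\frac{1-n_{\rm in}\cdot n_{\rm out}}{2}\,,
\end{equation}
where the two axes are compared by parallel transport along the orbit.

To separate the role of $A$, we introduce $k=A^2u/\gamma=dx/d\lambda$. In terms of the connection $\nabla$ of $g$, the geodesic equation of $\tilde g$ gives
\begin{equation}\label{orbit}
g(k,\xi)=-1\,,\qquad g(k,k)=-\frac{A^2}{\gamma^2}\,,\qquad \nabla_kk=-\frac{\nabla A^2}{2\gamma^2}\,.
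\end{equation}
We choose $g$-orthonormal vectors $e_1,e_2$, orthogonal to $k$ and $\xi$, with $g(e_1,\nabla_ke_2)=0$. Since $e_i\perp k$, the last condition is the same for both connections. With the index of $\xi$ lowered by $g$, the Killing equation implies
\begin{equation}
\tilde\nabla_\mu(A^2\xi_\nu)=A^2\nabla_\mu\xi_\nu+A\,(\xi_\nu\partial_\mu A-\xi_\mu\partial_\nu A)\,.
\end{equation}
Writing $S=hn+S_ie_i/A$, and using $\tilde\nabla_uS=0$ and Eq.~(\ref{Pi}), we obtain the exact equations
\begin{equation}\label{evol}
\frac{dS_i}{d\lambda}=h\,\Omega_i\,,\qquad \frac{dh}{d\lambda}=-S_i\Omega_i\,,\qquad
\Omega_i=\frac{A\,k^\mu e_i^\nu\nabla_\mu\xi_\nu+e_i^\nu\partial_\nu A}{\sqrt{\gamma^2-W^2}}\,.
\end{equation}

Consider now $\gamma\to\infty$ in an asymptotically flat spacetime. By Eq.~(\ref{orbit}) the orbit tends to a null geodesic of $g$, which we take to be a scattered one. The rates $\Omega_i$ are $O(1/\gamma)$, with integrable $r^{-2}$ tails. Thus $h=-1+O(\gamma^{-2})$ and $S_i=-\int\Omega_i\,d\lambda+O(\gamma^{-3})$. Since $P_{LR}=S_iS_i/[2(1-h)]$, it follows that
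\begin{equation}\label{UR}
\lim_{\gamma\to\infty}\gamma^2P_{LR}=\frac{{\cal A}_1^2+{\cal A}_2^2}{4}\,,\qquad
{\cal A}_i=\int\left(A\,k^\mu e_i^\nu\nabla_\mu\xi_\nu+e_i^\nu\partial_\nu A\right)d\lambda\,,
\end{equation}
where the integral runs along the null geodesic. This is the leading correction to the conservation law of Ref.~\cite{Dv2}. The amplitudes ${\cal A}_i$ are linear in $A$, however large its variation.

\section{Neutrinos scattered in a conformal Schwarzschild metric (screening effects)}

\subsection{Exact spin-flip probability}

We take
\begin{equation}\label{static}
g=-N^2dt^2+N^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\,,
\end{equation}
with $N^2=1-2M/r$ in this Section, and define
\begin{equation}\label{eta}
\tanh\eta=\frac{NA}{\gamma}\,,\qquad \rho=\frac{r}{N\cosh\eta}\,.
\end{equation}
A static observer measures the speed $1/\cosh\eta$, and the spatial length of the path is $dl=d\lambda/(N\cosh\eta)$. For this metric $\nabla_\mu\xi_\nu=(\xi_\nu\partial_\mu N-\xi_\mu\partial_\nu N)/N$, so Eq.~(\ref{evol}) reduces to
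\begin{equation}\label{local}
\Omega_i\,d\lambda=\frac{\cosh^2\eta}{\gamma}\,e_i^\nu\partial_\nu(NA)\,dl=e_i^\nu\partial_\nu\eta\;dl\,.
\end{equation}
For $A=1$ this is the static case of the local law of Ref.~\cite{OST}.

Let $A=A(r)$. The orbit is planar, and we call $\psi\in[0,\pi/2]$ the angle between the velocity and the radial line. Conservation of angular momentum reads
\begin{equation}
\rho\sin\psi=\ell\equiv vb\,,
\end{equation}
where $b$ is the impact parameter and $v=\sqrt{1-\gamma^{-2}}$. The radial equation is $(dr/d\lambda)^2=N^2(\rho^2-\ell^2)/r^2$. Suppose that all neutrinos with $\ell\ge\ell_0$ return to infinity. Then $d\rho/dr>0$ from infinity down to $\rho=\ell_0$, since otherwise one of them would wind onto a circular orbit. We may thus use $\rho$ as the radial coordinate.

Only the in-plane rate $\Omega_1$ is nonzero. Equation (\ref{evol}) is solved by $h=-\cos\alpha$, with $d\alpha=\Omega_1d\lambda$. Adding the ingoing and outgoing branches gives
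\begin{equation}\label{alpha}
P_{LR}=\sin^2\frac{\alpha}{2}\,,\qquad
\alpha=2\int\tan\psi\,d\eta=2\ell\int_\ell^\infty\frac{\eta'(\rho)\,d\rho}{\sqrt{\rho^2-\ell^2}}
=2\int_0^{\pi/2}q\Big(\frac{\ell}{\sin\psi}\Big)d\psi\,,
\end{equation}
where $q=\rho\,\eta'(\rho)$. From now on $\eta_0$ and $\alpha_0$ denote the GR values.

Equation (\ref{alpha}) can be inverted, as in Firsov's method for deflection angles \cite{Firsov}. Using $\int_\rho^{\rho'}2\ell\,d\ell/\sqrt{(\rho'^2-\ell^2)(\ell^2-\rho^2)}=\pi$, we find
\begin{equation}\label{Abel}
\eta(\infty)-\eta(\rho)=\frac1\pi\int_\rho^\infty\frac{\alpha(\ell)\,d\ell}{\sqrt{\ell^2-\rho^2}}\,.
\end{equation}
Then $r/N=\rho\cosh\eta$ fixes $r$ in the region $r>3M$, and $A=\gamma\tanh\eta/N$. The rotation angle at a single energy therefore determines the conformal factor.

In particular, suppose that $P_{LR}=P^{\rm GR}_{LR}$ for all $\ell\ge\ell_0$, with both angles below $\pi$ in modulus. The two angles are continuous, $\alpha_0$ is positive, and they agree asymptotically, so $\alpha=\alpha_0$. By Eq.~(\ref{Abel}), $A=1$ throughout the region probed. \emph{No nonconstant profile reproduces the GR probability.}

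This contradicts Ref.~\cite{HFS}, where the four-velocity is a Schwarzschild geodesic velocity divided by $A$. Along such a curve $\tilde g(\xi,u)$ is proportional to $A$ and is not conserved. The curve is thus not a geodesic of $\tilde g$, because the fifth force in Eq.~(\ref{orbit}) is missing.

An independent check is available in flat space, where the coupling is a position-dependent mass. The Born amplitude $\bar u'u$ for a deflection $\vartheta$ has modulus $2m\cos(\vartheta/2)$ without helicity flip and $2E\sin(\vartheta/2)$ with it. At small angles this means $\alpha=\gamma\vartheta$, which is also what Eqs.~(\ref{orbit}) and (\ref{local}) give.

\subsection{Enhancement at arbitrary energy}

Chameleon and symmetron fields sourced by a matter overdensity satisfy $A\le1$, as recalled in Appendix~\ref{appA}. This is the only property of the models that we need.

The spin-flip cross section diverges logarithmically at large $b$, but its excess over GR is finite:
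\begin{equation}
\Delta\sigma(b_0)=2\pi\int_{b_0}^\infty\left(P_{LR}-P_{LR}^{\rm GR}\right)b\,db\,.
\end{equation}
Multiplied by the incident flux, it gives the additional rate of right-handed neutrinos. The lower limit may represent, for example, the edge of an opaque star. We make the following assumptions:
\begin{itemize}
\item[(i)] $A=A(r)\le1$, and $\gamma>1$ is arbitrary;
\item[(ii)] in both theories, all neutrinos with $b\ge b_0$ return to infinity, with $|\alpha|\le\pi/2$ and $\alpha_0\le\pi/2$.
\end{itemize}
For any $b_0>3\sqrt3M$, condition (ii) holds once $\gamma$ is large enough. We set $\ell_0=vb_0$.

We first compare the two theories at equal $\rho\ge\ell_0$. Since $A\le1$, the function $\rho(r)$ is nowhere smaller than in GR. A given $\rho$ is therefore reached at a radius $r_A\le r_{\rm GR}$, and $N(r_A)A(r_A)\le N(r_{\rm GR})$. Hence
\begin{equation}
\delta(\rho)\equiv\eta_0(\rho)-\eta(\rho)\ge0\,,
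\end{equation}
with strict inequality wherever $A(r_A)<1$. The decay of $A-1$ gives $\delta=O(\rho^{-2})$ and $\delta'=O(\rho^{-3})$.

Next, $\sin^2(\alpha/2)$ is convex for $|\alpha|\le\pi/2$, so
\begin{equation}
P_{LR}-P_{LR}^{\rm GR}\ge\frac12\,(\alpha-\alpha_0)\sin\alpha_0\,.
\end{equation}
We insert Eq.~(\ref{alpha}) and exchange the two integrals, which converge absolutely. The result is
\begin{equation}\label{Fdef}
\Delta\sigma\ge-\frac{2\pi}{v^2}\int_{\ell_0}^\infty\delta'(\rho)F(\rho)\,d\rho\,,\qquad
F(\rho)=\int_{\ell_0}^{\rho}\frac{\ell^2\sin\alpha_0(\ell)}{\sqrt{\rho^2-\ell^2}}\,d\ell\,.
\end{equation}

The function $F$ depends on GR quantities only, and the key point is that it increases. The substitution $\ell^2=\ell_0^2+(\rho^2-\ell_0^2)\sin^2\vartheta$ gives
\begin{equation}\label{Fmon}
F(\rho)=\int_0^{\pi/2}\left[\ell\sqrt{\ell^2-\ell_c^2}\;\alpha_0\right]
\sqrt{\frac{\ell^2-\ell_0^2}{\ell^2-\ell_c^2}}\;\frac{\sin\alpha_0}{\alpha_0}\;d\vartheta\,,
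\end{equation}
where $\ell_c<\ell_0$ is the capture threshold in GR. In Appendix~\ref{appB} we prove that, for every $\gamma$ and every $\ell>\ell_c$,
\begin{equation}\label{lemma}
\frac{d\alpha_0}{d\ell}<0\,,\qquad \frac{d}{d\ell}\left[\ell\sqrt{\ell^2-\ell_c^2}\;\alpha_0\right]>0\,.
\end{equation}
All three factors in Eq.~(\ref{Fmon}) are therefore positive and increasing in $\ell$. At fixed $\vartheta$, $\ell$ increases with $\rho$, so $F'>0$.

Finally we integrate Eq.~(\ref{Fdef}) by parts. The boundary terms vanish, because $F(\ell_0)=0$ and $F=O(\rho)$. Under assumptions (i) and (ii) we conclude that
\begin{equation}\label{main}
\boxed{\;\Delta\sigma(b_0)\ge\frac{2\pi}{v^2}\int_{\ell_0}^\infty\left[\eta_0(\rho)-\eta(\rho)\right]F'(\rho)\,d\rho\ge0\;}
\end{equation}
The integral is strictly positive unless $A=1$ along all the orbits considered. \emph{Screening increases the spin-flip cross section, at any neutrino energy.}

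The size of the effect is transparent in weak fields. Along a straight path with coordinate $z$, Eq.~(\ref{local}) gives
\begin{equation}
\alpha\simeq\frac{1}{\gamma v^2}\left[\frac{2M}{b}-\frac{d}{db}\int(1-A)\,dz\right].
\end{equation}
To first order in $1-A$, the excess is then
\begin{equation}
\Delta\sigma\simeq\frac{2\pi M}{\gamma^2v^4}\int(1-A)\,dz\,\bigg|_{b=b_0}.
\end{equation}
For a Yukawa tail $A=1-Qe^{-\mu r}/r$, one finds $P_{LR}/P_{LR}^{\rm GR}\simeq[1+(Q/M)\,\mu b\,K_1(\mu b)]^2$, with $K_1$ the modified Bessel function.

\subsection{Ultrarelativistic neutrinos and profiles without symmetry}

For $\gamma\to\infty$ we can drop both spherical symmetry and condition (ii). This covers, for instance, a field sourced by an accretion disk. Let $A(r,\theta,\varphi)$ be arbitrary, and let $\bar A(r)$ be its average over spheres. For an isotropic flux, we average over all orientations of the orbit at fixed $b$, and denote this by $\langle\cdot\rangle$.

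In Eq.~(\ref{UR}) we take $e_1$ in the orbital plane, and write ${\cal A}_1={\cal A}_0+\delta{\cal A}_1$ and ${\cal A}_2=\delta{\cal A}_2$. Here ${\cal A}_0(b)=\lim\gamma\alpha_0$, and the $\delta{\cal A}_i$ are linear in $A-1$. Then
\begin{equation}\label{square}
\Big\langle\lim_{\gamma\to\infty}\gamma^2\big(P_{LR}-P_{LR}^{\rm GR}\big)\Big\rangle
=\frac12{\cal A}_0\langle\delta{\cal A}_1\rangle+\frac14\big\langle\delta{\cal A}_1^2+\delta{\cal A}_2^2\big\rangle\,.
\end{equation}
Rotating the orbit is equivalent to rotating $A$. By linearity, $\langle\delta{\cal A}_1\rangle$ is the amplitude produced by $\bar A$:
\begin{equation}\label{dA}
\langle\delta{\cal A}_1\rangle=-2b\int_b^\infty\frac{d}{d\rho}\big[N(1-\bar A)\big]\frac{d\rho}{\sqrt{\rho^2-b^2}}\,,\qquad\rho=\frac rN\,.
\end{equation}
We discard the last term of Eq.~(\ref{square}), which is nonnegative, and repeat the steps leading to Eq.~(\ref{main}). The role of $F$ is now played by $F_\infty(\rho)=\int_{b_0}^\rho b^2{\cal A}_0\,db/\sqrt{\rho^2-b^2}$. It is strictly increasing, because Eq.~(\ref{lemma}) also holds for ${\cal A}_0$. The amplitudes diverge at most logarithmically at the capture threshold, so the integrals may be extended down to it. For every $b_0\ge3\sqrt3M$ we obtain
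\begin{equation}\label{main2}
\boxed{\;2\pi\int_{b_0}^\infty\Big\langle\lim_{\gamma\to\infty}\gamma^2\big(P_{LR}-P_{LR}^{\rm GR}\big)\Big\rangle\,b\,db
\;\ge\;2\pi\int_{b_0}^\infty N(1-\bar A)\,F_\infty'(\rho)\,d\rho\;}
\end{equation}
The right-hand side is positive whenever $\bar A\le1$ and $\bar A\not\equiv1$ in the region probed.

For a spherical profile, Eq.~(\ref{dA}) shows that the enhancement holds orbit by orbit if $N(1-A)$ decreases outwards. This is the case for any Yukawa tail with $Q>0$, since $N/r$ decreases for $r>3M$.

In general, however, the integration over $b$ cannot be removed. Let $A=A_*<1$ for $r<R$, rising monotonically to $1$ at $r=2R$. At fixed $b$ we have ${\cal A}_1=A_*{\cal A}_0+O(b/R)$, so the probability tends to $A_*^2$ times its GR value as $R\to\infty$. Individual orbits can thus be suppressed, but Eq.~(\ref{main2}) shows that the others always more than compensate.

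\section{Neutrinos scattered by a rotating black hole}

We write the metric in Carter's orthonormal coframe,
\begin{equation}
\omega^0=\sqrt{\frac\Delta\Sigma}\,(dt-a\sin^2\theta\,d\varphi),\quad
\omega^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad
\omega^2=\sqrt\Sigma\,d\theta,\quad
\omega^3=\frac{\sin\theta}{\sqrt\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right],
\end{equation}
with dual frame $E_a$, $y=a\cos\theta$ and $\Sigma=r^2+y^2$. The Kerr metric has $\Delta=r^2-2Mr+a^2$. For any function $\Delta(r)$, the two-forms
\begin{equation}
X=r\,\omega^0\wedge\omega^1+y\,\omega^2\wedge\omega^3\,,\qquad
Y=y\,\omega^0\wedge\omega^1-r\,\omega^2\wedge\omega^3
\end{equation}
satisfy $\nabla_\sigma X_{\mu\nu}=g_{\sigma\mu}\xi_\nu-g_{\sigma\nu}\xi_\mu$ and $\nabla_{(\sigma}Y_{\mu)\nu}=0$ \cite{FKK}.

\subsection{Exact probability on generic orbits}

Let $A=1$. Following Marck \cite{Marck}, we form the rest-frame vectors $w_\nu=u^\mu X_{\mu\nu}$ and $j_\nu=u^\mu Y_{\mu\nu}$. They obey
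\begin{equation}\label{wdot}
\nabla_uj=0\,,\qquad \nabla_uw=\gamma u-\xi=\Pi\,.
\end{equation}
The second equation connects Marck's construction with helicity. In a parallel transported rest frame, $w(\tau)$ traces a curve in Euclidean three-space, and its unit tangent is the helicity axis $n$.

This curve is explicit. With $B=u^0E_1+u^1E_0$ and $C=u^2E_3-u^3E_2$, we have $w=rB+yC$ and $j=yB-rC$. The conserved norm $K=|j|^2$ is Carter's constant. Together with $|B|^2-|C|^2=1$, this gives
\begin{equation}
\Sigma|B|^2=K+r^2\,,\qquad \Sigma|C|^2=K-y^2\,,\qquad w\cdot j=ry\,.
\end{equation}
We take $K>y^2$ along the orbit, which is the generic case. With the third axis along $j$,
\begin{equation}\label{curve}
w=\left(w_\perp\cos\Psi,\;w_\perp\sin\Psi,\;\frac{ry}{\sqrt K}\right),\qquad
w_\perp^2=\frac{(K+r^2)(K-y^2)}{K}\,.
\end{equation}
The azimuthal unit vector, orthogonal to $u$, $w$ and $j$, is
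\begin{equation}
e_\Psi=\frac{|C|}{|B|}(u^0E_0+u^1E_1)+\frac{|B|}{|C|}(u^2E_2+u^3E_3)\,.
\end{equation}
Equation (\ref{wdot}) gives $w_\perp\,d\Psi/d\tau=-e_\Psi\cdot\xi$, which reproduces Marck's rate
\begin{equation}\label{Psi}
\frac{d\Psi}{d\tau}=\frac{\sqrt K}{\Sigma}\left[\frac{\gamma(r^2+a^2)-aL}{K+r^2}+\frac{a(L-a\gamma\sin^2\theta)}{K-y^2}\right],
\end{equation}
where $L$ is the axial angular momentum per unit mass. Equations (\ref{PLR}), (\ref{curve}) and (\ref{Psi}) determine $P_{LR}$ between any two static observers and for any $\Delta(r)$. This includes the rotating version of Kiselev's metric \cite{Toshmatov}.

For scattering in the Kerr metric the answer is simple. Since $\nabla_u\Pi=O(r^{-2})$, the velocity of the curve has limits, and $w/|w|\to-n_{\rm in}$ in the past and $w/|w|\to n_{\rm out}$ in the future. By Eq.~(\ref{curve}), the latitudes of these two limiting directions are given by $\sin\epsilon_{\rm in,out}=a\cos\theta_{\rm in,out}/\sqrt K$. Here $\theta_{\rm in}$ and $\theta_{\rm out}$ are the polar angles of source and detector. Their longitudes differ by the integral $\Delta\Psi$ of Eq.~(\ref{Psi}). Equation (\ref{PLR}) becomes
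\begin{equation}
2P_{LR}=1+\sin\epsilon_{\rm in}\sin\epsilon_{\rm out}+\cos\epsilon_{\rm in}\cos\epsilon_{\rm out}\cos\Delta\Psi\,,
\end{equation}
that is,
\begin{equation}\label{Kerr}
\boxed{\;P_{LR}=\sin^2\frac{\epsilon_{\rm in}+\epsilon_{\rm out}}{2}+\cos\epsilon_{\rm in}\cos\epsilon_{\rm out}\cos^2\frac{\Delta\Psi}{2}\;}
\end{equation}
This is exact in the energy, the BH spin and the inclination. On equatorial orbits, whose precession was studied in Ref.~\cite{Bini1}, only $\cos^2(\Delta\Psi/2)$ survives. The first term is specific to inclined orbits around a rotating BH. It is a lower bound on $P_{LR}$ that depends only on $a/\sqrt K$ and on the asymptotic directions.

\subsection{Conformal coupling}

Let $A(r,\theta,\varphi)$ now be arbitrary, and let $\gamma\to\infty$. We build $w$ and $j$ from the null tangent $k$ in place of $u$. Then $|B|=|C|$, so that $|w|^2=|j|^2=K$ and $w\cdot j=0$. Moreover $\nabla_kw=k$ and $\nabla_kj=0$, which is the content of the Walker--Penrose constant \cite{WP}. For $K>0$, the vectors
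\begin{equation}
e_1=\frac{w+(\xi\cdot w)\,k}{\sqrt K}\,,\qquad e_2=\frac{j+(\xi\cdot j)\,k}{\sqrt K}
\end{equation}
are orthonormal and orthogonal to $k$ and $\xi$. Their derivatives along the ray are proportional to $k$, so they meet all the conditions of Section II. With this basis, Eq.~(\ref{UR}) gives the leading spin-flip probability as two explicit integrals along a Kerr null geodesic, with no transport equation left to solve.

\section{Neutrinos crossing a quintessence field}

Kiselev's metric \cite{Kiselev} has the form (\ref{static}), with $A=1$ and
\begin{equation}
N^2=1-\frac{2M}{r}-c\,r^\nu\,,\qquad c>0\,,\qquad \nu=-(3\omega_q+1)\in(0,2)\,.
\end{equation}
The static region ends at an outer horizon $r_q$, so there is no scattering from infinity. We place a static source and a static detector at a radius $r_e<r_q$. We compare with GR at equal $M$, $r_e$, local Lorentz factor $\gamma_e$ and inward emission angle $\psi_e<\pi/2$.

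Let $p=1/\sinh\eta$ be the local momentum per unit mass, so that $\rho=rp/\gamma$. With $\chi=d\ln N/d\ln r$, the derivation of Eq.~(\ref{alpha}) gives
\begin{equation}\label{qchi}
\alpha=2\int_{\psi_e}^{\pi/2}q\,d\psi\,,\qquad q=\frac{\chi\sqrt{1+p^2}}{p^2-\chi(1+p^2)}\,.
\end{equation}
The denominator is positive along a returning orbit, and $q$ increases with $\chi$ at fixed $p$. In GR, $\chi_0=M/(r-2M)$, and
\begin{equation}
\chi-\chi_0=\frac{c\,r^\nu\,[\,2M(1+\nu)-\nu r\,]}{2(r-2M)N^2}\,.
\end{equation}
This is positive precisely for
\begin{equation}\label{rstar}
r<r_*=\frac{6\,\omega_q}{3\omega_q+1}\,M\,,
\end{equation}
a radius independent of $c$.

Assume that $r_e\le r_*$ and $3p_e^2\ge r_e/M-5$, where $p_e^2=\gamma_e^2-1$. Since $\chi>\chi_0$ for $r<r_e$, the ratio $N(r)/N(r_e)$ is smaller than in GR, and $p(r)$ is larger. At a given $\psi$, the product $\Lambda=rp=r_ep_e\sin\psi_e/\sin\psi$ is the same in both theories. Hence, if the neutrino returns with quintessence, it also returns in GR, and each $\psi$ is reached at a radius $r_1<r_{\rm GR}$. Replacing $\chi$ by $\chi_0$ in Eq.~(\ref{qchi}), we get
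\begin{equation}
q>{\cal Q}(r_1)\,,\qquad q_{\rm GR}={\cal Q}(r_{\rm GR})\,,\qquad
{\cal Q}(r)=\frac{M\sqrt{r^2+\Lambda^2}}{\Lambda^2(1-3M/r)-Mr}\,.
\end{equation}
The denominator of ${\cal Q}$ is concave and positive at both radii, hence positive between them. There
\begin{equation}
\frac{d\ln{\cal Q}}{d\ln r}=\frac{p^2\,(r-5M-3Mp^2)}{(1+p^2)\,[\,p^2(r-3M)-M\,]}\le0\,,\qquad p=\frac\Lambda r\,,
\end{equation}
because $p\ge\Lambda/r_{\rm GR}\ge p_e$ and $r\le r_e$. Thus $q>q_{\rm GR}$ at every $\psi$. Under the two assumptions above, \emph{quintessence increases the helicity rotation on every returning orbit}, and so $P_{LR}>P^{\rm GR}_{LR}$ whenever $\alpha\le\pi$.

The behaviour beyond $r_*$ can be read from nearly tangential orbits, for which $\alpha/\alpha_0\to q/q_{\rm GR}$ evaluated at $r_e$. This ratio falls below one at $r_*$. It vanishes at $r_s=(2M/\nu c)^{1/(1+\nu)}$, where $\chi=0$. As $r_e\to r_q$ we have $\chi\to-\infty$, and the ratio tends to $1-(1-\gamma_e^{-2})(r_q/M-2)$.

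Reference \cite{ML} uses $\omega_q=-0.4$, $c=0.4$ and a Lorentz factor of $10$. With $M$ as the unit of length, these values give $r_*=12M$, $r_s\simeq14.6M$ and $r_q\simeq87M$, and the condition on $p_e$ is satisfied. The rotation is therefore enhanced for every source with $r_e\le12M$. On tangential orbits it is suppressed around $r_s$, and strongly enhanced again near $r_q$. Suppression is not a general property of this metric.

\section{Conclusions}

We have determined how a conformal coupling changes the neutrino spin flip. A constant factor has no effect, while a nonconstant spherical one always has, and can be reconstructed from the rotation angle. For chameleon and symmetron fields around a Schwarzschild source, the integrated effect is an enhancement, as shown by Eqs.~(\ref{main}) and (\ref{main2}). This reverses the conclusion of Ref.~\cite{ML} and replaces the null result of Ref.~\cite{HFS}. We have also obtained the exact probability for generic Kerr orbits, and the radius within which quintessence enhances the rotation.

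We close with the limits of the analysis. 1) The treatment is semiclassical. It neglects the backreaction of the scalar field and of any matter surrounding the source, as well as weak and magnetic interactions. 2) At finite energy, Eq.~(\ref{main}) does not cover orbits with $|\alpha|>\pi/2$, on which $P_{LR}$ is no longer convex in $\alpha$. 3) For a rotating BH with a conformal coupling we have given the leading amplitude, but we have not proved the sign of the integrated excess. 4) Since $P_{LR}\propto(m/E)^2$ at high energy, the absolute effect is tiny for MeV neutrinos. It is largest for slow neutrinos, such as relic ones, to which Eq.~(\ref{main}) also applies.

\appendix

\section{Chameleon and symmetron profiles}\label{appA}

A static field obeys $\Box\phi=V_{,\phi}+\rho_mA_{,\phi}\equiv U$, where $A$ is not yet normalized. We take a matter density $\rho_m\ge\rho_\infty$, equal to the ambient value $\rho_\infty$ at large $r$. The field tends to a minimum $\phi_\infty>0$ of $V+\rho_\infty A$.

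For the chameleon \cite{Khoury}, $V\propto\phi^{-n}$ and $A=e^{\beta\phi/M_p}$ are convex, with $n,\beta>0$. Hence $U>0$ for $\phi>\phi_\infty$. For the symmetron \cite{Hinterbichler}, $V=-\mu^2\phi^2/2+\lambda_s\phi^4/4$ and $A=1+\phi^2/2M_s^2$. Hence $U\ge\lambda_s\phi(\phi^2-\phi_\infty^2)>0$ in the same range.

We now use the standard maximum-principle argument. Multiply the field equation by $\phi_+=\max(\phi-\phi_\infty,0)$ and integrate over space. The boundary term vanishes at infinity. On a horizon it is proportional to $N^2\partial_r\phi$, and vanishes for a regular field. Therefore
\begin{equation}
\int d^3x\,\sqrt{-g}\,\left(g^{ij}\partial_i\phi_+\partial_j\phi_++\phi_+U\right)=0\,.
\end{equation}
Both terms are nonnegative, so $\phi\le\phi_\infty$. For the symmetron, the same argument applied to $-\phi$ gives $|\phi|\le\phi_\infty$. In both models $A(\phi)\le A(\phi_\infty)$, with no assumption on the shape of the source.

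\section{Monotonicity of the Schwarzschild rotation angle}\label{appB}

Here we prove Eq.~(\ref{lemma}). We set $A=1$, $M=1$ and $p_0^2=\gamma^2-1$. Equation (\ref{eta}) gives
\begin{equation}
\gamma^2\rho^2=\frac{r^2(p_0^2r+2)}{r-2}\,,\qquad
\frac{d\ln\rho}{dr}=\frac{D}{r(r-2)(p_0^2r+2)}\,,\qquad
q=\frac{\gamma\sqrt{r(r-2)}}{D}\,,
\end{equation}
where
\begin{equation}
D=p_0^2\,r(r-3)+r-4=p_0^2(r-r_c)(r+d)\,,\qquad d=\frac{4}{p_0^2r_c}=\frac{4(r_c-3)}{4-r_c}\,.
\end{equation}
The root $r_c\in(3,4)$ is the unstable circular orbit, and $\ell_c=\rho(r_c)$. For $r>r_c$,
\begin{equation}
\frac{d\ln q}{dr}=\frac{r-1}{r(r-2)}-\frac1{r-r_c}-\frac1{r+d}<0\,,
\end{equation}
since the first term is smaller than $1/(r-2)$. By the last form of Eq.~(\ref{alpha}), $\alpha_0$ is positive and decreasing. This is the first claim.

For the second claim, we use $\gamma^2\ell_c^2=r_c^2/(r_c-3)$ and define $x>0$ by
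\begin{equation}
x^2=\frac{\ell_c^2}{\rho^2-\ell_c^2}=\frac{r_c^2(3+d)(r-2)}{(r-r_c)^2(r+6+2d)}\ge\frac{3r_c^2(r-2)}{(r-r_c)^2(r+6)}\,.
\end{equation}
Then $q=G_1G_2\,x$, where
\begin{equation}
G_1\propto\frac{r}{r+d}\sqrt{\frac{r+6+2d}{r+6}}\,,\qquad G_2=\sqrt{1+\frac6r}\in[1,\sqrt3\,]\,.
\end{equation}
The positive factor $G_1$ is nondecreasing in $r$, because
\begin{equation}
\frac{d\ln G_1}{dr}=\frac{d}{r(r+d)}-\frac{d}{(r+6)(r+6+2d)}\ge0\,.
\end{equation}
It follows that $\kappa\equiv-d\ln(G_1G_2)/d\ln\rho$ obeys
\begin{equation}\label{kappa}
\kappa\le\frac{3(r-2)(p_0^2r+2)}{(r+6)(r-r_c)(p_0^2r+4/r_c)}
\le\frac{3r_c(r-2)}{2(r+6)(r-r_c)}\le\frac{\sqrt3}{2}\,x\le1+\frac{3}{16}\,x^2\,.
\end{equation}

Along an orbit $\rho=\ell/\sin\psi$. As $\psi$ goes from $0$ to $\pi/2$, $x$ increases from $0$ to $x_0=\ell_c/\sqrt{\ell^2-\ell_c^2}$. We have $d\ln x/d\ln\rho=-(1+x^2)$, while $\ell\sqrt{\ell^2-\ell_c^2}$ has logarithmic derivative $2+x_0^2$ with respect to $\ln\ell$. By Eq.~(\ref{alpha}), the derivative in the second claim therefore has the sign of
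\begin{equation}
I=\int_0^{\pi/2}q\,\left(1+x_0^2-x^2-\kappa\right)d\psi\ge\int_0^{\pi/2}G_1G_2\,x\left(x_0^2-\frac{19}{16}x^2\right)d\psi\,.
\end{equation}
The last bracket changes sign once, from positive to negative, at some $\psi_*$. Since $G_1$ is nonincreasing in $\psi$, replacing it by $G_1(\psi_*)$ cannot increase the integral. We then split the bracket as $(x_0^2-x^2)-3x^2/16$ and use $1\le G_2\le\sqrt3$:
\begin{equation}\label{Ibound}
I\ge G_1(\psi_*)\int_0^{\pi/2}\left[(x_0^2-x^2)-\frac{3\sqrt3}{16}\,x^2\right]x\,d\psi\,.
\end{equation}

Now $x^2=x_0^2\sin^2\psi/(1+x_0^2\cos^2\psi)$. We substitute $\sinh s=x_0\cos\psi$, with $0\le s\le s_0$ and $\sinh s_0=x_0$. This gives $x\,d\psi=-ds$ and $x_0^2-x^2=(1+x_0^2)\tanh^2s$. By concavity $\tanh s\ge(s/s_0)\tanh s_0$, so
\begin{equation}
\int_0^{s_0}(x_0^2-x^2)\,ds\ge\frac13\,x_0^2s_0\,,\qquad \int_0^{s_0}x^2\,ds\le\frac23\,x_0^2s_0\,.
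\end{equation}
Inserting these bounds in Eq.~(\ref{Ibound}), we arrive at
\begin{equation}
I\ge G_1(\psi_*)\,x_0^2s_0\left(\frac13-\frac{\sqrt3}{8}\right)>0\,,
\end{equation}
which proves the second claim.

For $\gamma\to\infty$ the same steps apply to $\lim\gamma q$, with $r_c=3$ and $d=0$. The ratio $(p_0^2r+2)/(p_0^2r+4/r_c)$ in Eq.~(\ref{kappa}) is then replaced by $1$. Equation (\ref{lemma}) thus holds for ${\cal A}_0$ as well.

\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess \emph{et al.}, Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter \emph{et al.}, Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{Khoury} J. Khoury and A. Weltman, Phys. Rev. D \textbf{69}, 044026 (2004).
\bibitem{Hinterbichler} K. Hinterbichler and J. Khoury, Phys. Rev. Lett. \textbf{104}, 231301 (2010).
\bibitem{Kiselev} V. V. Kiselev, Class. Quantum Grav. \textbf{20}, 1187 (2003).
\bibitem{OST} A. J. Silenko and O. V. Teryaev, Phys. Rev. D \textbf{71}, 064016 (2005); Y. N. Obukhov, A. J. Silenko and O. V. Teryaev, \emph{Dirac fermions in strong gravitational fields}, arXiv:1106.0173.
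\bibitem{Baym} G. Baym and J.-C. Peng, \emph{Evolution of primordial neutrino helicities in cosmic gravitational inhomogeneities}, arXiv:2103.11209.
\bibitem{Dolan} S. Dolan, C. Doran and A. Lasenby, Phys. Rev. D \textbf{74}, 064005 (2006).
\bibitem{Dv1} M. Dvornikov, \emph{Spin effects in neutrino gravitational scattering}, arXiv:1911.08317; \emph{Spin oscillations of neutrinos scattered off a rotating black hole}, arXiv:2006.01636.
\bibitem{Dv2} M. Dvornikov, \emph{Gravitational scattering of spinning neutrinos by a rotating black hole with a slim magnetized accretion disk}, arXiv:2206.00042, Appendix A.
\bibitem{Marck} J.-A. Marck, Proc. R. Soc. Lond. A \textbf{385}, 431 (1983).
\bibitem{Bini1} D. Bini, A. Geralico and R. T. Jantzen, Phys. Rev. D \textbf{94}, 124002 (2016).
\bibitem{Bini2} D. Bini, A. Geralico and R. T. Jantzen, \emph{Gyroscope precession along general timelike geodesics in a Kerr black hole spacetime}, arXiv:1703.09525.
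\bibitem{ML} L. Mastrototaro and G. Lambiase, \emph{Neutrino spin oscillations in conformally gravity coupling models and quintessence surrounding a black hole}, arXiv:2106.07665.
\bibitem{HFS} F. Hammad, N. Fleury and P. Sadeghi, \emph{Neutrino spin oscillation in screening models revisited}, arXiv:2312.11741.
\bibitem{Audretsch} J. Audretsch, J. Phys. A \textbf{14}, 411 (1981); R. R\"udiger, Proc. R. Soc. Lond. A \textbf{377}, 417 (1981).
\bibitem{Firsov} O. B. Firsov, Zh. Eksp. Teor. Fiz. \textbf{24}, 279 (1953).
\bibitem{FKK} V. P. Frolov, P. Krtou\v{s} and D. Kubiz\v{n}\'ak, Living Rev. Relativ. \textbf{20}, 6 (2017).
\bibitem{Toshmatov} B. Toshmatov, Z. Stuchl\'ik and B. Ahmedov, Eur. Phys. J. Plus \textbf{132}, 98 (2017).
\bibitem{WP} M. Walker and R. Penrose, Commun. Math. Phys. \textbf{18}, 265 (1970).
\end{thebibliography}

\end{document}
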